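\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Degenerate Monge--Amp\`ere Equations via the Polar Body]
{A Polar Body Approach to Degenerate Monge--Amp\`ere Equations with Singular Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 35P30, 49R05, 52A41}
\keywords{Degenerate Monge--Amp\`ere equation, eigenvalue problem, polar body, Picone inequality, maximum principle}

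\begin{abstract}
We give a short proof of L\^e's theorem on the equations $\det D^2u=\lambda|u|^p\nu$, $p>-1$, on a bounded convex domain, where the Borel measure $\nu$ may have infinite mass. One change of variables writes the Monge--Amp\`ere energy as the integral of a pointwise maximum over the polar body. Compactness, the Euler--Lagrange equation, and the characterizations and simplicity of the eigenvalue are read off from this formula. The Dirichlet and subcritical problems need, in addition, one integration by parts for Legendre transforms. No mixed Monge--Amp\`ere measures are used. We also recover L\^e's theorem on truncated measures and inverse iteration.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper gives an elementary proof of the main theorem of L\^e \cite{L26}. That theorem concerns convex solutions $u\in C(\Omb)$ of
\begin{equation}\label{eqp}
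\det D^2u=\lambda|u|^p\nu\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,
\end{equation}
where $\Om\subset\R^n$ $(n\ge1)$ is a bounded convex domain, $\nu$ is a Borel measure, $p>-1$ and $\lambda>0$. Scaling removes $\lambda$ unless $p=n$, in which case \eqref{eqp} is an eigenvalue problem.

\subsection{Lebesgue measure}
On smooth, uniformly convex domains, the eigenvalue problem was solved by Lions \cite{Ls}. Tso \cite{Tso} identified the eigenvalue with the infimum of a Rayleigh quotient and treated the other positive exponents. L\^e \cite{L18} removed the assumptions on the boundary. Recently, Zhou \cite{Z} proved uniqueness for $p>n$, and reproved it for $p=n$, by combining Legendre transforms with the Brunn--Minkowski inequality for Lebesgue measure.

\subsection{General Borel measures}
Lu and Zeriahi \cite{LZ} treated $p=0$ and $p=n$ through pluripotential theory. L\^e \cite{L26} then covered all $p>-1$ by real methods. His proof develops a calculus of mixed Monge--Amp\`ere measures: B\l ocki-type estimates, a mixed Monge--Amp\`ere inequality, a Cauchy--Schwarz inequality, integration by parts in the energy class, and the derivative of the energy of convex envelopes. It also needs a comparison principle for $0<p<n$. Gu \cite{Gu} has since used these tools to study uniqueness for $p\ne n$ and boundary behavior. We show that the theorem can be reached without this calculus.

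\subsection{Main results}
Write $d=\dist(\cdot,\p\Om)$, $\Om_m=\{x\in\Om: d(x)>1/m\}$ and $\nu_m=\chi_{\Om_m}\nu$. Equations are understood in Aleksandrov's sense, so that $\det D^2u$ stands for the measure $\mu_u(S)=|\p u(S)|$ on $\Om$. Let $\K$ be the set of \emph{nonzero} convex functions in $C(\Omb)$ that vanish on $\p\Om$. These functions are negative in $\Om$. Put
\[
E(u)=\int_\Om|u|\,d\mu_u,\qquad \E=\{u\in\K:E(u)<\infty\},
\]
\[
R_\nu(u)=\frac{E(u)}{\int_\Om|u|^{n+1}\,d\nu},\qquad \lambda[\Om,\nu]=\inf_{u\in\E}R_\nu(u),
\]
where $R_\nu(u)=0$ if the denominator is infinite. The class $\E$ is nonempty, since it contains the cones over $\Om$. For $q>0$, the \emph{vanishing mass condition} is
\begin{equation}\label{V}
\lim_{m\to\infty}\ \sup_{v\in\E,\ E(v)\le A}\ \int_{\Om\setminus\Om_m}|v|^q\,d\nu=0\qquad\text{for every }A>0.
\end{equation}

The following is \cite[Theorem 1.1]{L26}.

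\begin{thm}[Solvability, uniqueness and variational characterization]\label{main}
Let $\nu$ be a locally finite Borel measure on a bounded convex domain $\Om\subset\R^n$, with $\nu(\Om)>0$.
\begin{enumerate}
\item[(i)] Let $p\in(-1,0)\cup(n,\infty)$ and $\int_\Om d^{\frac{p+1}{n+1}}\,d\nu<\infty$. Then $\mu_u=|u|^p\nu$ has a solution $u\in\E$ that minimizes $E(v)\big(\int_\Om|v|^{p+1}d\nu\big)^{-\frac{n+1}{p+1}}$ over $\E$.
\item[(ii)] Let $\int_\Om d\,d\nu<\infty$, and let $\varphi\in C(\Omb)$ be convex. Then exactly one convex $u\in C(\Omb)$ satisfies $\mu_u=\nu$ in $\Om$ and $u=\varphi$ on $\p\Om$. For this function,
\[
\|(\varphi-u)^+\|^n_{L^\infty(\Om)}\le C(n,\diam\Om)\int_\Om d\,d\nu.
\]
\item[(iii)] Let $0<p<n$ and $\int_\Om d\,d\nu<\infty$. Then $\mu_u=|u|^p\nu$ has a solution $u\in\K$.
\item[(iv)] Assume \eqref{V} with $q=n+1$, which is the case if $\int_\Om d\,d\nu<\infty$. Then $\mu_u=\lambda|u|^n\nu$ has a solution $(\lambda,u)\in(0,\infty)\times\E$. For every such solution,
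\[
\lambda=\lambda[\Om,\nu]=\sup\big\{\Lambda\in\R:\ \mu_v\ge\Lambda|v|^n\nu\text{ for some }v\in\K\big\}.
\]
The function $u$ minimizes $R_\nu$ over $\E$ and is unique up to a positive factor.
\end{enumerate}
\end{thm}

The same tools give the companion result \cite[Theorem 1.2]{L26}, in which \eqref{V} is not assumed. The scheme in part (iii) goes back to Abedin and Kitagawa \cite{AK}.

\begin{thm}[Truncation, Poincar\'e inequality and inverse iteration]\label{second}
Let $\nu$ be a locally finite Borel measure on a bounded convex domain $\Om\subset\R^n$, with $\nu(\Om)>0$.
\begin{enumerate}
\item[(i)] The eigenvalues $\lambda_m$ of $\nu_m$, given by Theorem \ref{main} (iv) once $\nu_m\ne0$, are nonincreasing in $m$ and tend to $\lambda[\Om,\nu]$.
\item[(ii)] If $\mu_v=\lambda|v|^n\nu$ for some $v\in\K$ and $\lambda>0$, then $R_\nu\ge\lambda$ on $\E$.
\item[(iii)] If $\lambda[\Om,\nu]>0$ and $u_0\in\E$, then the equations $\mu_{u_{k+1}}=R_\nu(u_k)|u_k|^n\nu$ define a unique sequence in $\E$, and $R_\nu(u_k)\to\lambda[\Om,\nu]$.
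\item[(iv)] If $\mu_v=\lambda[\Om,\nu]|v|^n\nu$ for some $v\in\K\setminus\E$, then no eigenfunction belongs to $\E$. There are examples with infinitely many eigenvalues admitting eigenfunctions in $\K$.
\end{enumerate}
\end{thm}

\subsection{Ingredients of the proofs}
Place the origin at any point of $\Om$. Let $h(y)=\max_{x\in\Omb}x\cdot y$, and let
\[
P=\{y\in\R^n:h(y)<1\}
\]
be the interior of the polar body. It is bounded, open and convex. For $f\in C(\Omb)$, define
\begin{equation}\label{rho}
\rho_f(y)=\max_{x\in\Omb}\frac{|f(x)|}{1-x\cdot y}\qquad(y\in P).
\end{equation}
Parts (i) and (iv) of Theorem \ref{main} both come from the next formula.

\begin{thm}[Polar formula]\label{polar}
Let $u\in\K$. For almost every $y\in P$, the maximum defining $\rho_u(y)$ is attained at a single point $X_u(y)\in\Om$. For every Borel function $g\ge0$ on $\Om$,
\begin{equation}\label{cov}
\int_\Om\frac{g}{|u|^n}\,d\mu_u=\int_P\frac{g(X_u(y))}{(1-X_u(y)\cdot y)^{n+1}}\,dy.
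\end{equation}
In particular, the choice $g=|u|^{n+1}$ gives
\begin{equation}\label{energy}
E(u)=\int_P\rho_u^{n+1}\,dy.
\end{equation}
\end{thm}

Evaluating the quotient for one function at the maximum point of another gives the following inequality. It contains all the uniqueness assertions of Theorem \ref{main} (iv).

\begin{thm}[Picone inequality]\label{picone}
If $u\in\E$ and $v\in\K$, then
\[
\int_\Om\frac{|u|^{n+1}}{|v|^n}\,d\mu_v\le E(u),
\]
with equality if and only if $u$ is a positive multiple of $v$.
\end{thm}

The inequality is known; see \cite[Corollary 3.7]{LZ} and \cite[Proposition 6.7]{L26}. In those papers it is deduced from the variational characterization of the eigenvalue. We prove it directly and reverse the order, as Allegretto and Huang \cite{AH} did for the $p$-Laplacian.

Parts (ii) and (iii) of Theorem \ref{main} rest on the following endpoint case of \cite[Theorem 1.4]{L26}, for which we also give a direct proof.

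\begin{thm}[Weighted maximum principle]\label{AJ}
For every $u\in\K$,
\[
\|u\|^n_{L^\infty(\Om)}\le C(n)(\diam\Om)^{n-1}\int_\Om d\,d\mu_u.
\]
\end{thm}

Our method has several antecedents. The closest to \eqref{energy} is the identity $E(u)=(n+1)\int_{\R^n}(u^*-h)$ for the Legendre transform $u^*$; see Zhou \cite[Lemma 2.2]{Z}, and compare Salani \cite{Sa}. Formula \eqref{energy} computes the same volume between two graphs in radial coordinates. The map $u\mapsto\rho_u$ is a form of polarity \cite{AR}, and Tong and Yau \cite[Section 5]{TY} use a transformation of this kind for smooth solutions. Formula \eqref{cov} and the treatment of equality parallel the transport approach to Aleksandrov's integral curvature due to Oliker \cite{O} and Bertrand \cite{B}; see Schneider \cite{Sch} for unbounded convex sets. The multiplicative variations in Section \ref{deg_sec} follow Aleksandrov's variational method, in the logarithmic form used in \cite{HLYZ}. No result from these papers, or from \cite{L26,LZ}, is assumed below.

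\medskip
Section \ref{polar_sec} proves Theorems \ref{polar} and \ref{picone}. Section \ref{max_sec} proves Theorem \ref{AJ} and solves the Dirichlet problem. Section \ref{deg_sec} completes the proofs of Theorems \ref{main} and \ref{second}.

\section{The polar formula and inequalities}\label{polar_sec}

We begin with two elementary observations. First, for $u\in\K$, the Legendre transform
\[
u^*(\xi)=\max_{x\in\Omb}\big(x\cdot\xi-u(x)\big)\ \ge\ h(\xi)
\]
is convex and finite on $\R^n$, hence differentiable almost everywhere. Where it is differentiable, the only maximum point is $Du^*(\xi)$. A point $x\in\Om$ is a maximum point exactly when $\xi\in\p u(x)$. Thus
\begin{equation}\label{push}
\mu_u(S)=|\{\xi:Du^*(\xi)\in S\}|\qquad\text{for Borel sets }S\subset\Om.
\end{equation}

Second, $\overline P$ contains the ball of radius $1/\diam\Om$ about $0$. It also contains $\theta/d(0)$, where $\theta$ is a unit vector with $h(\theta)=d(0)$. Hence it contains a cone of height $1/d(0)$ over an equatorial disk of that ball, and
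\begin{equation}\label{vol}
d(0)\,|P|\ge c(n)(\diam\Om)^{1-n}.
\end{equation}

\subsection{The polar formula}

\begin{proof}[Proof of Theorem \ref{polar}]
Write $\rho=\rho_u$. This function is positive and finite on $P$, and it is a maximum of convex functions of $y$. So it is locally Lipschitz and differentiable almost everywhere. All maximum points in \eqref{rho} lie in $\Om$, because $u=0$ on $\p\Om$.

\medskip\noindent
{\it Step 1: The maximum point.} Suppose that $\rho$ is differentiable at $y$ and that $x$ is a maximum point for $\rho(y)$. The function $z\mapsto\rho(z)(1-x\cdot z)$ is at least $|u(x)|$, with equality at $z=y$. Differentiating there gives
\begin{equation}\label{grad}
D\log\rho(y)=\frac{x}{1-x\cdot y},\qquad\text{and so}\qquad 1+y\cdot D\log\rho(y)=\frac1{1-x\cdot y}.
\end{equation}
Therefore $x=X_u(y):=D\log\rho(y)/(1+y\cdot D\log\rho(y))$ is unique and depends measurably on $y$.

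\medskip\noindent
{\it Step 2: Change of variables.} Let $F(y)=\rho(y)y$. The affine function $x\mapsto-\rho(y)(1-x\cdot y)$ has slope $F(y)$, lies below $u$, and touches $u$ exactly at the maximum points for $\rho(y)$. Hence $F(y)\in\p u(x)$ if and only if $x$ is such a point. Moreover $u^*(F(y))=\rho(y)$, so $y=F(y)/u^*(F(y))$ and $F$ is injective.

The image of $F$ contains almost every $\xi\in\p u(\Om)$. Indeed, if $u^*(\xi)>h(\xi)$, then $y=\xi/u^*(\xi)$ lies in $P$ and $x\mapsto-u^*(\xi)(1-x\cdot y)$ touches $u$ from below. Thus $\rho(y)=u^*(\xi)$ and $F(y)=\xi$. If instead $u^*(\xi)=h(\xi)$, then the maximum defining $u^*(\xi)$ is attained both in $\Om$ and on $\p\Om$, so $u^*$ is not differentiable at $\xi$.

Being locally Lipschitz, $F$ maps null sets to null sets. Consequently, for a Borel set $S\subset\Om$, the sets $\p u(S)$ and $F(X_u^{-1}(S))$ differ by a null set. By \eqref{grad}, almost everywhere in $P$,
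\[
\det DF=\det(\rho I+y\otimes D\rho)=\rho^n(1+y\cdot D\log\rho)=\frac{|u(X_u)|^n}{(1-X_u\cdot y)^{n+1}}.
\]
The area formula for injective locally Lipschitz maps \cite[Section 3.3]{EG} now gives
\[
\mu_u(S)=\int_{X_u^{-1}(S)}\frac{|u(X_u)|^n}{(1-X_u\cdot y)^{n+1}}\,dy.
\]
Integrating $g/|u|^n$ against this measure proves \eqref{cov}.
\end{proof}

A function $u\in\K$ is recovered from $\rho_u$ by
\begin{equation}\label{inv}
u(x)=\sup_{y\in P}\big[-\rho_u(y)(1-x\cdot y)\big]\qquad(x\in\Om).
\end{equation}
The inequality $\ge$ is the definition of $\rho_u$. For the converse, let $L$ be a supporting affine function of $u$ at $x$, and let $\e>0$. Since $L-\e<0$ on $\Omb$, we can write $L(z)-\e=-r(1-z\cdot y)$ with $r>0$ and $y\in P$. Since $L-\e\le u$, we have $r\ge\rho_u(y)$. So the supremum is at least $u(x)-\e$.

\subsection{Picone inequality and compactness}

\begin{proof}[Proof of Theorem \ref{picone}]
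By \eqref{cov} for $v$ and \eqref{energy} for $u$,
\[
\int_\Om\frac{|u|^{n+1}}{|v|^n}\,d\mu_v=\int_P\Big(\frac{|u(X_v(y))|}{1-X_v(y)\cdot y}\Big)^{n+1}dy\le\int_P\rho_u^{n+1}\,dy=E(u).
\]
As $E(u)<\infty$, equality forces $X_v=X_u$ almost everywhere. By \eqref{grad}, the locally Lipschitz function $\log(\rho_u/\rho_v)$ then has zero gradient almost everywhere in the connected open set $P$. Thus $\rho_u=c\rho_v$ for some $c>0$, and $u=cv$ by \eqref{inv}. The converse follows from homogeneity.
\end{proof}

\begin{cor}[Energy estimate and compactness]\label{compact}
For $u\in\E$ and $x\in\Om$,
\begin{equation}\label{decay}
|u(x)|^{n+1}\le C(n)(\diam\Om)^{n-1}d(x)E(u).
\end{equation}
Every sequence in $\E$ with bounded energy has a subsequence that converges uniformly on $\Omb$. If $u_k\in\E$ converge uniformly to $u\in\K$, then $E(u)\le\liminf_kE(u_k)$.
\end{cor}

\begin{proof}
Place the origin at $x$. Then $\rho_u\ge|u(0)|$, so \eqref{decay} follows from \eqref{energy} and \eqref{vol}. Functions of bounded energy are therefore uniformly bounded and uniformly small near $\p\Om$. By convexity they are uniformly Lipschitz on each compact subset of $\Om$, and the Arzel\`a--Ascoli theorem applies. Finally, uniform convergence gives $\rho_{u_k}\to\rho_u$ pointwise, so the last assertion is Fatou's lemma in \eqref{energy}.
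\end{proof}

\section{The maximum principle and the Dirichlet problem}\label{max_sec}

In this section, we prove Theorem \ref{AJ} and deduce Theorem \ref{main} (ii).

\subsection{The maximum principle}
The next lemma is a version, for graphs, of the familiar fact that intersecting with a convex set does not increase perimeter.

\begin{lem}[Monotonicity]\label{mono}
Let $\psi:\R^n\to\R$ be concave. Let $f,g:\R^n\to\R$ be convex, with $f\ge g$ everywhere and $f=g$ outside a compact set. Then
\[
\int_{\R^n}\big[\psi(Df)-\psi(Dg)\big]\,d\xi\ge0.
\]
\end{lem}

\begin{proof}
If the three functions are smooth, the concavity of $\psi$ bounds the integral from below by
\[
\int_{\R^n}D\psi(Df)\cdot D(f-g)\,d\xi=-\int_{\R^n}\tr\big(D^2\psi(Df)\,D^2f\big)(f-g)\,d\xi\ge0.
\]
In general, mollify $\psi$, $f$ and $g$ with the same nonnegative, compactly supported kernel. This preserves the hypotheses. The resulting integrands vanish outside a fixed ball, are uniformly bounded, and converge almost everywhere. So the inequality passes to the limit.
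\end{proof}

\begin{proof}[Proof of Theorem \ref{AJ}]
Place the origin at a minimum point of $u$, and set
\[
s=\tfrac12|u(0)|,\qquad f=\max\{u^*-s,\,h\},\qquad g=\max\{s,\,h\}.
\]
Since $u^*\ge-u(0)=2s$, we have $f\ge g$. For $x\in\Omb$,
\[
x\cdot\xi-u(x)-s\le h(\xi)-d(x)|\xi|+|u(x)|-s,
\]
and $d$ has a positive lower bound on $\{|u|\ge s\}$. Hence $f=h$ for large $|\xi|$. As $f\ge g\ge h$, also $g=f$ there.

The function $\psi(x)=\min_{|\theta|=1}(h(\theta)-x\cdot\theta)$ is concave on $\R^n$ and equals $d$ on $\Omb$. Almost everywhere we have $Dh\in\p\Om$, so that $\psi(Dh)=0$. Almost everywhere we also have $Df\in\{Du^*,Dh\}$ and $Dg\in\{0,Dh\}$, and $Dg=0$ on $\{h<s\}=sP$. Lemma \ref{mono} and \eqref{push} therefore give
\[
d(0)\,s^n|P|\le\int_{\R^n}\psi(Dg)\,d\xi\le\int_{\R^n}\psi(Df)\,d\xi\le\int_{\R^n}d(Du^*)\,d\xi=\int_\Om d\,d\mu_u.
\]
The theorem follows from \eqref{vol}.
\end{proof}

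\subsection{The Dirichlet problem}
We use four classical facts about convex functions $u,v,u_k,\varphi\in C(\Omb)$ on a bounded convex domain. They can be found in \cite[Chapter 3]{Lbook}; for the last one, see also \cite[Theorem 1.1]{Har}.
\begin{enumerate}
\item[(A)] If $\mu_u\le\mu_v$ in $\Om$ and $u\ge v$ on $\p\Om$, then $u\ge v$ in $\Om$.
\item[(B)] $\mu_{u+v}\ge\mu_u+\mu_v$.
\item[(C)] If $u_k\to u$ locally uniformly, then $\int\eta\,d\mu_{u_k}\to\int\eta\,d\mu_u$ for all $\eta\in C_c(\Om)$.
\item[(D)] For each $\varphi$ and each \emph{finite} Borel measure $\sigma$ on $\Om$, there is a convex $u\in C(\Omb)$ with $\mu_u=\sigma$ in $\Om$ and $u=\varphi$ on $\p\Om$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By (D), there is a convex $u_m\in C(\Omb)$ with measure $\nu_m$ and boundary values $\varphi$. For $k>m$, there is also a convex $v_{m,k}\in C(\Omb)$ with measure $\nu_k-\nu_m$ and zero boundary values. By (A) and (B), $u_m+v_{m,k}\le u_k\le u_m$. Theorem \ref{AJ} yields
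\[
\|u_k-u_m\|_{L^\infty(\Om)}^n\le\|v_{m,k}\|_{L^\infty(\Om)}^n\le C\int_{\Om\setminus\Om_m}d\,d\nu\to0\qquad\text{as }m\to\infty.
\]
The uniform limit $u$ is a solution by (C), and it is the only one by (A). Let $w$ be the solution with zero boundary values. Then $\varphi+w\le u$ by (A) and (B). So $(\varphi-u)^+\le|w|$, and Theorem \ref{AJ} applied to $w$ gives the estimate.
\end{proof}

\section{Degenerate Monge--Amp\`ere equations}\label{deg_sec}

We now prove the remaining parts of Theorem \ref{main}, and then Theorem \ref{second}.

\subsection{Solvability}
For $0<p<n$, the standard monotone iteration between two barriers is enough.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
For $v\in\K$, part (ii) provides a unique $Tv\in\K$ with $\mu_{Tv}=|v|^p\nu$. By (A), the map $T$ preserves order. Fix $m$ with $\nu_m\ne0$, and let $w,z\in\K$ satisfy $\mu_w=\nu$ and $\mu_z=\nu_m$. Then $w\le z$. Since $p<n$, we can choose $0<a\le1\le b$ with
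\[
a^{n-p}\le\inf_{\Om_m}|z|^p,\qquad b^{n-p}\ge\sup_\Om|w|^p.
\]
These choices give $\mu_{az}\le|az|^p\nu$ and $\mu_{bw}\ge|bw|^p\nu$. By (A),
\[
bw\le T(bw)\le T(az)\le az.
\]
Thus $u_k=T^k(az)$ decreases to a convex function $u$ with $bw\le u\le az$. These bounds show that $u\in\K$, and the convergence is uniform by Dini's theorem. By (C), the equations $\mu_{u_{k+1}}=|u_k|^p\nu$ pass to the limit.
\end{proof}

Existence in parts (i) and (iv) is covered by one proposition.

\begin{prop}[Minimizers and their equation]\label{minim}
Let $\nu$ be as in Theorem \ref{main}, let $q=p+1>0$, and assume \eqref{V}. Put $I(v)=\int_\Om|v|^q\,d\nu$. Then
\[
\lambda:=\inf_{v\in\E}E(v)\,I(v)^{-\frac{n+1}{q}}
\]
is positive and is attained at some $u\in\E$ with $I(u)=1$. This function satisfies $\mu_u=\lambda|u|^p\nu$.
\end{prop}

\begin{proof}
{\it Step 1: Existence of a minimizer.} Each $\nu(\Om_m)$ is finite. So \eqref{V} implies that $I$ is finite on $\E$, and that $I(u_k)\to I(u)$ whenever $u_k\to u$ uniformly with bounded energies. Also $I>0$ on $\E$. Take a minimizing sequence normalized by $I=1$. Corollary \ref{compact} gives a limit $u\in\E$ with $I(u)=1$ and $E(u)=\lambda$. By \eqref{decay}, $\lambda>0$.

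\medskip\noindent
{\it Step 2: Competitors.} Let $\eta\in C_c(\Om)$ with $0\le\eta\le1$. For $t\in\R$, put $f_t=e^{t\eta}u$ and $\rho_t=\rho_{f_t}$. Then
\begin{equation}\label{dom}
e^{-|t|}\rho_u\le\rho_t\le e^{|t|}\rho_u.
\end{equation}
The function $v_t(x)=\sup_{y\in P}[-\rho_t(y)(1-x\cdot y)]$ is convex. By \eqref{inv}, \eqref{dom} and \eqref{rho}, it satisfies $e^{|t|}u\le v_t\le f_t$ in $\Om$, so it extends by zero to an element of $\K$. Its definition gives $\rho_{v_t}\le\rho_t$. Hence, by \eqref{energy}, $v_t\in\E$ and
\begin{equation}\label{var}
\lambda\,I(f_t)^{\frac{n+1}q}\le\lambda\,I(v_t)^{\frac{n+1}q}\le E(v_t)\le\int_P\rho_t^{n+1}\,dy,
\end{equation}
with equality throughout at $t=0$.

\medskip\noindent
{\it Step 3: Differentiation.} Fix $y$ at which $X_u(y)$ is defined, and let $x_t$ be a maximum point for $\rho_t(y)$. Testing each of the two maxima at the maximum point of the other gives
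\[
t\,\eta(X_u(y))\le\log\rho_t(y)-\log\rho_u(y)\le t\,\eta(x_t).
\]
As $t\to0$, every limit point of $x_t$ is a maximum point for $\rho_u(y)$, so $x_t\to X_u(y)$. Thus $\frac{d}{dt}\big|_{t=0}\log\rho_t(y)=\eta(X_u(y))$. By \eqref{dom} and dominated convergence, the two ends of \eqref{var} can be differentiated under the integral sign at $t=0$. Their derivatives must agree. Dividing by $n+1$ and using \eqref{cov} with $g=\eta|u|^{n+1}$, we obtain
\[
\lambda\int_\Om\eta|u|^{p+1}\,d\nu=\int_P\eta(X_u)\,\rho_u^{n+1}\,dy=\int_\Om\eta|u|\,d\mu_u.
\]
Since $\eta$ is arbitrary and $|u|>0$ in $\Om$, we conclude that $\mu_u=\lambda|u|^p\nu$.
\end{proof}

By \eqref{decay}, condition \eqref{V} holds whenever $\int_\Om d^{\frac{q}{n+1}}\,d\nu<\infty$. For $q=n+1$, this is the sufficient condition mentioned in Theorem \ref{main} (iv).

\begin{proof}[Proof of Theorem \ref{main} (i)]
By the preceding observation, Proposition \ref{minim} applies and gives $\lambda$ and $u$. The function $\lambda^{1/(p-n)}u$ is again a minimizer, and it solves the equation with coefficient $1$.
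\end{proof}

\subsection{Uniqueness for the eigenvalue problem}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Proposition \ref{minim} with $p=n$ gives an eigenfunction $u\in\E$ with eigenvalue $\lambda=\lambda[\Om,\nu]=E(u)>0$ and $\int_\Om|u|^{n+1}d\nu=1$. Suppose that $v\in\K$ and $\mu_v\ge\Lambda|v|^n\nu$. By Theorem \ref{picone},
\begin{equation}\label{sub}
\Lambda=\Lambda\int_\Om|u|^{n+1}\,d\nu\le\int_\Om\frac{|u|^{n+1}}{|v|^n}\,d\mu_v\le E(u)=\lambda.
\end{equation}
Since the pair $(\lambda,u)$ is itself admissible, $\lambda$ is the largest such $\Lambda$. Now let $(\Lambda,v)\in(0,\infty)\times\E$ be any solution. Then $\Lambda=R_\nu(v)\ge\lambda$, so equality holds throughout \eqref{sub}. Thus $\Lambda=\lambda$, and $v$ is a positive multiple of $u$ by Theorem \ref{picone}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{Truncation and inverse iteration}

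\begin{proof}[Proof of Theorem \ref{second}]
(i) The measure $\nu_m$ has compact support, so it satisfies \eqref{V}, and $\lambda_m=\inf_\E R_{\nu_m}$. For each $u\in\E$, the quotients $R_{\nu_m}(u)$ decrease to $R_\nu(u)$. The claim follows by exchanging the infima over $m$ and $u$.

\medskip
(ii) This is Theorem \ref{picone}, because $|v|^{-n}\mu_v=\lambda\nu$.

\medskip
(iii) Write $\lambda=\lambda[\Om,\nu]$ and $\|\cdot\|=\|\cdot\|_{L^{n+1}(\Om,d\nu)}$, so that $\lambda\|u\|^{n+1}\le E(u)$ on $\E$.

\smallskip\noindent
{\it Step 1: The scheme is well defined.} Let $u\in\E$. By convexity, $d\le C|u|$ for some $C$, so $\int_\Om d\,|u|^n\,d\nu<\infty$. By Theorem \ref{main} (ii) and its proof, there is a unique $w\in\K$ with $\mu_w=|u|^n\nu$. It is the uniform limit of the functions $w_m\in\K$ ($m$ large) with $\mu_{w_m}=|u|^n\nu_m$. These have finite energy, and H\"older's inequality gives
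\[
E(w_m)\le\|u\|^n\|w_m\|\le\|u\|^n\big(E(w_m)/\lambda\big)^{\frac1{n+1}}.
\]
So their energies are bounded, and $w\in\E$ by Corollary \ref{compact}. The factor $R_\nu(u)>0$ in the scheme only rescales $w$.

\smallskip\noindent
{\it Step 2: Monotone quantities.} We use the same quantities as \cite{LZ,L26}. Put $E_k=E(u_k)$ and $R_k=R_\nu(u_k)$. By H\"older's inequality and Theorem \ref{picone},
\[
E_k=\int_\Om|u_k|\,d\mu_{u_{k+1}}\le\Big(\int_\Om\frac{|u_k|^{n+1}}{|u_{k+1}|^n}\,d\mu_{u_{k+1}}\Big)^{\frac1{n+1}}E_{k+1}^{\frac n{n+1}}\le E_k^{\frac1{n+1}}E_{k+1}^{\frac n{n+1}}.
\]
So $E_k$ is nondecreasing. Also $E_{k+1}\le R_k\|u_k\|^n\|u_{k+1}\|$, which says that $(E_k/\|u_k\|)^{n+1}=R_kE_k^n$ is nonincreasing. Hence $R_k$ decreases to some $\Lambda\ge\lambda>0$, and $E_k$ is bounded. By \eqref{decay}, there is $M$ with $|u_k|\le M$ for all $k$.

\smallskip\noindent
{\it Step 3: The limit.} For $w\in\E$, Theorem \ref{picone} applied to $w$ and $u_{k+1}$ gives
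\[
\Lambda\int_\Om|w|^{n+1}\Big|\frac{u_k}{u_{k+1}}\Big|^n\,d\nu\le E(w).
\]
Average over $0\le k<N$ and use the arithmetic--geometric mean inequality. The product telescopes, and we find
\[
\Lambda\int_\Om|w|^{n+1}\big(|u_0|/M\big)^{n/N}\,d\nu\le E(w).
\]
Letting $N\to\infty$ gives $\Lambda\le R_\nu(w)$. Therefore $\Lambda=\lambda$.

\medskip
(iv) Suppose that $u\in\E$ is an eigenfunction with eigenvalue $\Lambda$. By (ii), $\Lambda\le\lambda[\Om,\nu]\le R_\nu(u)=\Lambda$. So equality holds in Theorem \ref{picone} for $u$ and $v$. Then $v$ is a multiple of $u$, which contradicts $v\notin\E$. For the last assertion we recall the example from \cite{L26}. Take $\Om=(-1,1)$ and $d\nu=(1-x^2)^{-2}dx$. For each $a\in(0,1)$, the function $v_a=-(1+x)^a(1-x)^{1-a}$ belongs to $\K$ and satisfies $v_a''=4a(1-a)|v_a|(1-x^2)^{-2}$.
\end{proof}

\end{document}
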